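\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Pm}{\mathbb{P}_-}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\A}{\mat{A}}
\newcommand{\B}{\mat{B}}
\newcommand{\D}{\mat{D}}
\newcommand{\G}{\mat{G}}
\renewcommand{\H}{\mat{H}}
\newcommand{\N}{\mat{N}}
\newcommand{\I}{\mat{1}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
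\newcommand{\hA}{\widehat{\A}}
\newcommand{\ha}{\widehat{\ba}}
\newcommand{\hb}{\widehat{\bb}}

\title{A Short Proof of Optimal Spectral-Norm Approximate Minimization for One-Letter Weighted Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balle, Lacroce, Panangaden, Precup and Rabusseau gave a closed form for the best $k$-state approximation, in the spectral norm, of a real weighted automaton over one letter. Their proof rests on the Adamyan--Arov--Krein (AAK) theorem, a characterization of all-pass systems and an inertia theorem. We give a proof that uses none of these. A single Pythagorean identity bounds the rank of the approximation, and a second use of it proves uniqueness. The closed form then follows by evaluating one matrix product in two ways. Repeated singular numbers and repeated poles need no separate treatment.
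\end{abstract}

\section{Introduction}

A weighted finite automaton (WFA) computes a real function on strings, and the fewest states needed to compute that function is the rank of its Hankel matrix. Shrinking a WFA at a small cost in accuracy therefore means approximating a Hankel matrix by another of lower rank. For one-letter alphabets and the spectral norm, Balle et al.~\cite{BLPPR} solved this problem (see also~\cite{LBPR}). The best approximation with $k$ states is unique, its error is the singular number $\sigma_k$, and its weights can be written in terms of the singular value automaton.

Their argument takes existence and uniqueness from AAK theory~\cite{AAK}. It obtains the weights from the Gramians of an all-pass error system, and it counts the states with an inertia theorem. The hardest step lies inside the AAK theorem. It is easy to write down a Hankel matrix $\G$ within $\sigma_k$ of the given matrix $\H$, but much less easy to see that $\G$ has rank at most $k$. The classical proofs do this by factoring singular vectors into inner and outer functions and counting multiplicities of singular numbers.

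Our contributions are the following:
\begin{itemize}
\item We exhibit a subspace that $\G$ maps onto its whole range, and on which
\[
\norm{\H x}^2=\norm{\G x}^2+\sigma_k^2\norm{x}^2 .
\]
The rank bound is then immediate. Applied to the error of a competing approximation, the same lemma gives uniqueness (Section~\ref{sec:symbol}).
\item We derive the closed form of~\cite{BLPPR} directly from the two Gramian equations of the input automaton. One computation covers both of its cases (Sections~\ref{sec:param} and~\ref{sec:extract}).
\item We do not assume that the transition matrix is symmetric or that the error automaton is minimal. Both properties are used in~\cite{BLPPR}, and both can fail (Examples~\ref{ex:sym} and~\ref{ex:deg}).
\end{itemize}
Besides linear algebra, we use only partial fractions, Parseval's identity and Kronecker's description of finite-rank Hankel matrices.

\section{Background}

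\subsection{Preliminaries}

We write $\I$ for an identity matrix, $\rho$ for the spectral radius, $\DD$ for the open unit disc and $\TT$ for the unit circle. All matrices, polynomials and rational functions have real coefficients. For a nonzero column vector $\mat b$, let $(\mat b^\top)^+=\mat b/(\mat b^\top\mat b)$. The norm of an infinite matrix is its operator norm on $\ell^2$. For a polynomial $p$ and a square matrix $\mat M$, the difference $p(z)\I-p(\mat M)$ is divisible by $z\I-\mat M$. Hence
\begin{equation}\label{eq:poly}
p(z)(z\I-\mat M)^{-1}\mat b\ \text{ is a polynomial}\iff p(\mat M)\mat b=\mat 0 .
\end{equation}

Let $\cR$ be the set of rational functions with no pole on $\TT$. Let $\cR_+$ consist of those with no pole in $\overline{\DD}$, and $\cR_-$ of those that have all their poles in $\DD$ and vanish at infinity. Each of the three sets is closed under sums and products. Partial fractions give $\cR=\cR_+\oplus\cR_-$, which splits a Laurent series on $\TT$ into its nonnegative and negative powers. The projection $\Pm$ onto $\cR_-$ is thus orthogonal in $L^2(\TT)$.

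We identify $x\in\ell^2$ with $\sum_{j\ge0}x_jz^j$, so that $\cR_+$ is dense in $\ell^2$. The \emph{flip}
\[
\widetilde x(z)=z^{-1}x(z^{-1})
\]
is an involution that exchanges $\cR_+$ and $\cR_-$. Since coefficients are real, $|\widetilde x|=|x|$ on $\TT$.

\subsection{Weighted Finite Automata}

A one-letter WFA with $n$ states is a triple $A=\langle\ba,\A,\bb\rangle$ with $\ba,\bb\in\R^n$ and $\A\in\R^{n\times n}$. It computes $f(j)=\ba^\top\A^j\bb$ for $j\geq0$, and it is \emph{minimal} if no smaller WFA computes $f$. Its \emph{generating function} is
\[
\sum_{j\ge0}f(j)z^{-j-1}=\ba^\top(z\I-\A)^{-1}\bb .
\]
Conversely, a rational function that vanishes at infinity and has a denominator of degree $d$ is the generating function of a WFA with $d$ states, built from the companion matrix of the denominator.

The Hankel matrix $\H(i,j)=f(i+j)$ factors as $\H=\mat F\B^\top$, where $\mat F$ has rows $\ba^\top\A^i$ and $\B$ has rows $(\A^i\bb)^\top$. In particular $\rank\H\le n$. If $\rho(\A)<1$, then for $\mat x\in\R^n$
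\begin{equation}\label{eq:FB}
(\B\mat x)(z)=\bb^\top(\I-z\A^\top)^{-1}\mat x,\qquad
\widetilde{\mat F\mat x}(z)=\ba^\top(z\I-\A)^{-1}\mat x .
\end{equation}
A minimal WFA is a \emph{singular value automaton} (SVA) if $\mat F=\mat U\D^{1/2}$ and $\B=\mat V\D^{1/2}$ for a compact singular value decomposition $\H=\mat U\D\mat V^\top$. Every minimal WFA with $\rho(\A)<1$ takes this form after a change of basis~\cite{BPP}. Separating the first row in $\B^\top\B=\mat F^\top\mat F=\D$ gives the \emph{Gramian equations}
\begin{equation}\label{eq:gram}
\A\D\A^\top=\D-\bb\bb^\top,\qquad \A^\top\D\A=\D-\ba\ba^\top .
\end{equation}

\subsection{Hankel Matrices and Symbols}

For $\phi\in\cR$ with Laurent series $\sum_j\phi_jz^j$ on $\TT$, let $\H_\phi(i,j)=\phi_{-i-j-1}$. We call $\phi$ a \emph{symbol} of this symmetric matrix. Comparing coefficients gives
\begin{equation}\label{eq:hankel}
\widetilde{\H_\phi x}=\Pm(\phi x)\qquad(x\in\cR_+).
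\end{equation}
So $\H_\phi x=0$ exactly when $\phi x\in\cR_+$. The columns of $\H_\phi$ lie in $\cR_+$, and $\norm{\H_\phi}\le\max_\TT|\phi|$ by Parseval's identity. The generating function of a WFA with $\rho(\A)<1$ is a symbol of its Hankel matrix.

\begin{theorem}[Kronecker; see {\cite[Ch.~16]{Young}}]\label{thm:kron}
The bounded real Hankel matrices of finite rank are the matrices $\H_\phi$ with $\phi\in\cR$. The rank of $\H_\phi$ is the number of poles of $\phi$ in $\DD$, counted with multiplicity.
\end{theorem}

\section{Approximate Minimization}

\subsection{Assumptions}

Let $A=\langle\ba,\A,\bb\rangle$ be an SVA with $n$ states and $\rho(\A)<1$. Let $\phi$ be its generating function, $\H=\H_\phi$ its Hankel matrix, and $\sigma_0\ge\dots\ge\sigma_{n-1}>0$ the singular numbers of $\H$. Fix $k<n$, put $\sigma=\sigma_k$, and let $r$ be the multiplicity of $\sigma$. As in~\cite{BLPPR}, we suppose that exactly $k$ singular numbers exceed $\sigma$. Appendix~\ref{app:ext} deals with the other values of $k$.

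Order the states so that the $r$ copies of $\sigma$ come last, and partition accordingly:
\[
\D=\begin{pmatrix}\mat\Sigma&\mat0\\\mat0&\sigma\I_r\end{pmatrix},\quad
\A=\begin{pmatrix}\A_{11}&\A_{12}\\\A_{21}&\A_{22}\end{pmatrix},\quad
\ba=\begin{pmatrix}\ba_1\\\ba_2\end{pmatrix},\quad
\bb=\begin{pmatrix}\bb_1\\\bb_2\end{pmatrix},\quad
\N=\begin{pmatrix}\I_{n-r}\\\mat0\end{pmatrix}.
\]
The matrix $\mat R=\sigma^2\I-\mat\Sigma^2$ is invertible, and $\D^2=\sigma^2\I-\N\mat R\N^\top$.

Since $\H$ is symmetric, the $r$-dimensional space $\cE=\ker(\H^2-\sigma^2\I)$ is spanned by eigenvectors of $\H$ with eigenvalues $\pm\sigma$. It is the image of $\ker\N^\top$ under $\B$, and also under $\mat F$. In particular $\ba_2=\mat0$ if and only if $\bb_2=\mat0$, since each condition says that all elements of $\cE$ vanish at $z=0$.

\subsection{Problem Formulation}

We look for a WFA with at most $k$ states whose Hankel matrix is as close as possible to $\H$. There are three steps:
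\begin{enumerate}
\item Build a symbol $\psi$ from an eigenvector of $\H$, and prove that $\H_\psi$ is the unique optimum.
\item Express $\psi$ through an automaton $\langle\ha,\hA,\hb\rangle$ with $n-r$ states.
\item Show that the stable part of this automaton has $k$ states and Hankel matrix $\H_\psi$.
\end{enumerate}

\subsection{Spectral-Norm Approximate Minimization}

\subsubsection{The Optimal Symbol}\label{sec:symbol}

The candidate $\psi$ below is the classical one from~\cite{AAK}. What is different is the proof of the rank bound. We state the lemma for an arbitrary symbol because we will use it twice.

\begin{lemma}\label{lem:key}
Let $\phi\in\cR$ and $\H=\H_\phi$, and let $\H\xi=\lambda\xi$ with $\xi\ne0$ and $\lambda\neq0$. Put
\[
e=\lambda\,\widetilde\xi/\xi,\qquad \psi=\phi-e .
\]
Then $\psi\in\cR$ and $|e|=|\lambda|$ on $\TT$. The rank of $\G=\H_\psi$ is at most the number of singular numbers of $\H$ that exceed $|\lambda|$.
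\end{lemma}

\begin{proof}
The vector $\xi$ is in the range of $\H$, so $\xi\in\cR_+$. As $|\widetilde\xi|=|\xi|$ on $\TT$, the rational function $e$ has modulus $|\lambda|$ and no pole there. By~\eqref{eq:hankel}, the eigenvalue equation reads $\Pm(\phi\xi)=e\xi$, so
\[
\psi\xi\in\cR_+ .
\]
Consider the vector space $X=\{\xi h: h\in\cR_-\}\cap\cR_+$.

\emph{The matrix $\G$ maps $X$ onto its range.} For $j\ge0$, use partial fractions to write $z^j/\xi=h+l$, where $h\in\cR_-$ and $l$ has no pole in $\DD$. Put $x=\xi h$. Then
\[
\xi h=z^j-\xi l,\qquad \psi\cdot(z^j-x)=(\psi\xi)\,l .
\]
In both equations the left side has no pole on $\TT$ and the right side has none in $\DD$. The first therefore gives $x\in X$. The second gives $\G x=\G z^j$, which is the $j$-th column of $\G$.

\emph{The identity.} Given $x=\xi h\in X$, let $x'(z)=\xi(z)h(1/z)$. Then $\norm{x'}=\norm x$. Since $h(1/z)\in\cR_+$, both $x'$ and $\psi x'$ lie in $\cR_+$, so $\G x'=0$. Moreover $ex=\lambda\widetilde\xi h=\lambda\widetilde{x'}$, so $\H_ex=\lambda x'$ and
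\[
\H x=\G x+\lambda x' .
\]
The two terms are orthogonal, because $\langle\G x,x'\rangle=\langle x,\G x'\rangle=0$. Thus
\begin{equation}\label{eq:pyth}
\norm{\H x}^2=\norm{\G x}^2+\lambda^2\norm x^2\qquad(x\in X).
\end{equation}

Now choose a subspace $Y\subseteq X$ that $\G$ maps bijectively onto its range. By~\eqref{eq:pyth}, $\norm{\H x}>|\lambda|\norm x$ for all nonzero $x\in Y$. No such $x$ can be orthogonal to all the eigenvectors of $\H$ whose eigenvalues exceed $|\lambda|$ in modulus. Hence $\rank\G=\dim Y$ is at most the dimension of the span of those eigenvectors.
\end{proof}

We return to the automaton $A$. Fix an eigenvector $\xi$ of $\H$ with eigenvalue $\lambda=\pm\sigma$, and define $e$, $\psi$ and $\G$ as in the lemma.

\begin{theorem}\label{thm:opt}
The matrix $\G$ has rank $k$, and $\norm{\H-\G}=\sigma_k$. Every other Hankel matrix $\G'$ of rank at most $k$ satisfies $\norm{\H-\G'}>\sigma_k$.
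\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, $\rank\G\le k$ and $\norm{\H-\G}=\norm{\H_e}\le\sigma$. Let $\G'$ be any Hankel matrix with these two properties.

Let $W$ be the span of the eigenvectors of $\H$ with eigenvalues of modulus at least $\sigma$, so that $\dim W=k+r$. If $x\in W\cap\ker\G'$, then $\norm{\H x}=\norm{(\H-\G')x}\le\sigma\norm x$, which forces $x\in\cE$. Therefore
\[
r=\dim\cE\ \ge\ \dim(W\cap\ker\G')\ \ge\ k+r-\rank\G'\ \ge\ r .
\]
It follows that $\rank\G'=k$ and $\cE\subseteq\ker\G'$. In particular $(\H-\G')\xi=\lambda\xi$, so $\norm{\H-\G'}=\sigma$.

By Theorem~\ref{thm:kron}, $\H-\G'$ has a symbol in $\cR$. Apply Lemma~\ref{lem:key} to this matrix with the same $\xi$ and $\lambda$, and hence the same $e$. None of its singular numbers exceeds $\sigma$, so $\H-\G'-\H_e$ has rank zero. That is, $\G'=\G$.
\end{proof}

\subsubsection{The Parameters of the Symbol}\label{sec:param}

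Write $\xi=\B\mat v$ with $\N^\top\mat v=\mat0$, so that $\lambda\xi=\H\xi=\mat F\D\mat v$. The first Gramian equation can be rewritten as $\bb\bb^\top=(z\I-\A)\D\A^\top+\D(\I-z\A^\top)$. With~\eqref{eq:FB}, it gives
\[
\phi\xi=\ba^\top(z\I-\A)^{-1}\bb\bb^\top(\I-z\A^\top)^{-1}\mat v
=\ba^\top\D\A^\top(\I-z\A^\top)^{-1}\mat v+\lambda\widetilde\xi .
\]
Hence
\begin{equation}\label{eq:psi}
\psi(z)=\frac{\ba^\top\D\A^\top(\I-z\A^\top)^{-1}\mat v}{\bb^\top(\I-z\A^\top)^{-1}\mat v}.
\end{equation}
To turn this quotient into an automaton, we use the following linear system in the unknowns $\hA\in\R^{(n-r)\times(n-r)}$ and $\hb\in\R^{n-r}$:
\begin{equation}\label{eq:L}
\hA\N^\top\A^\top+\hb\bb^\top=\N^\top,
\qquad\text{that is,}\qquad
\begin{cases}
\hA\A_{11}^\top+\hb\bb_1^\top=\I\\
\hA\A_{21}^\top+\hb\bb_2^\top=\mat0 .
\end{cases}
\end{equation}

\begin{theorem}\label{thm:param}
Let $(\hA,\hb)$ solve~\eqref{eq:L}. Take any $\mat u$ with $\ba^\top\mat u=1$, and put
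\begin{equation}\label{eq:alpha}
\ha=\hA^\top\mat R\N^\top\A\mat u-\mat R\N^\top\mat u .
\end{equation}
Then $\psi(z)=\ha^\top(z\I-\hA)^{-1}\hb+C$ for a constant $C$.
\end{theorem}

\begin{proof}
Let $\mat w(z)=(\I-z\A^\top)^{-1}\mat v/\xi(z)$ and $\mat y=\N^\top\A^\top\mat w$. By~\eqref{eq:psi}, \eqref{eq:FB} and $\N^\top\mat v=\mat0$, respectively,
\[
\ba^\top\D\A^\top\mat w=\psi,\qquad \bb^\top\mat w=1,\qquad \N^\top\mat w=z\mat y .
\]
Multiplying~\eqref{eq:L} on the right by $\mat w$ gives $\hA\mat y+\hb=z\mat y$, so $\mat y=(z\I-\hA)^{-1}\hb$.

Next, evaluate $\A^\top\D\A\D\A^\top$ with each of the equations~\eqref{eq:gram}. This gives $\A^\top\D(\D-\bb\bb^\top)=(\D-\ba\ba^\top)\D\A^\top$. Since $\D^2=\sigma^2\I-\N\mat R\N^\top$, we obtain
\begin{equation}\label{eq:comm}
\ba\ba^\top\D\A^\top=\A^\top\N\mat R\N^\top-\N\mat R\N^\top\A^\top+\A^\top\D\bb\bb^\top .
\end{equation}
Multiplying on the right by $\mat w$ yields
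\begin{equation}\label{eq:link}
\ba\,\psi=(z\A^\top-\I)\N\mat R\mat y+\A^\top\D\bb .
\end{equation}
Replace $z\mat y$ by $\hA\mat y+\hb$ and multiply on the left by $\mat u^\top$. The result is $\psi=\ha^\top\mat y+C$, with $C=\mat u^\top\A^\top(\N\mat R\hb+\D\bb)$.
\end{proof}

The two cases of the closed form in~\cite[Section~3.3]{BLPPR} correspond to two choices of $\mat u$.

\begin{corollary}\label{cor:cases}
If $\ba_2\ne\mat0$, then~\eqref{eq:L} is equivalent to the first two equations below, and the third is an instance of~\eqref{eq:alpha}:
\begin{equation}\label{eq:case1}
\hA\big(\A_{11}^\top-\A_{21}^\top(\bb_2^\top)^+\bb_1^\top\big)=\I,\qquad
\hb=-\hA\A_{21}^\top(\bb_2^\top)^+,\qquad
\ha=\hA^\top\mat R\A_{12}(\ba_2^\top)^+ .
\end{equation}
If $\ba_2=\mat0$, then~\eqref{eq:L} implies the first two equations below, and the third is an instance of~\eqref{eq:alpha}:
\begin{equation}\label{eq:case2}
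\hA\A_{21}^\top=\mat0,\qquad
\hb=(\I-\hA\A_{11}^\top)(\bb_1^\top)^+,\qquad
\ha=-(\mat R-\hA^\top\mat R\A_{11})(\ba_1^\top)^+ .
\end{equation}
\end{corollary}

\begin{proof}
For $\ha$, let $\mat u$ have blocks $(\mat0,(\ba_2^\top)^+)$ in the first case and $((\ba_1^\top)^+,\mat0)$ in the second. If $\ba_2=\mat0$, then $\bb_2=\mat0$, and~\eqref{eq:case2} follows by multiplying the first equation of~\eqref{eq:L} by $(\bb_1^\top)^+$.

Let $\ba_2\neq\mat0$. Apply~\eqref{eq:comm} to a vector $(\mat0,\mat x_2)$ with $\bb_2^\top\mat x_2=0$. We get $c\,\ba=-\N\mat R\A_{21}^\top\mat x_2$ for some scalar $c$. The lower block gives $c=0$, and then $\A_{21}^\top\mat x_2=\mat0$. So the second equation of~\eqref{eq:L} always holds on $\ker\bb_2^\top$. It is therefore equivalent to its product with $(\bb_2^\top)^+$, which is the stated formula for $\hb$. Substituting this into the first equation gives the formula for $\hA$.
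\end{proof}

\begin{remark}
For symmetric $\A$, these are exactly the formulas of~\cite{BLPPR}. An SVA need not be symmetric, and then the transposes matter (Example~\ref{ex:sym}). Also, \eqref{eq:case2} lists necessary conditions only: its first equation always admits $\hA=\mat0$. The full system~\eqref{eq:L} supplies the missing constraints.
\end{remark}

In~\cite{BLPPR} the formulas are derived in the opposite direction, from an optimal symbol that is assumed to have a minimal error automaton. We recover that statement too, and it shows that the hypotheses of~\cite{BLPPR} make~\eqref{eq:L} solvable. It is not needed for optimality, so its proof is in Appendix~\ref{app:conv}.

\begin{proposition}\label{prop:conv}
Let $\langle\ha,\hA,\hb\rangle$ be a WFA and $C$ a constant. Suppose that $\psi'=\ha^\top(z\I-\hA)^{-1}\hb+C$ has at most $k$ poles in $\DD$ and that $|\phi-\psi'|\le\sigma$ on $\TT$. Then $\psi'=\psi$. Suppose also that the automaton
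\[
E=\left\langle\begin{pmatrix}\ba\\-\ha\end{pmatrix},\begin{pmatrix}\A&\mat0\\\mat0&\hA\end{pmatrix},\begin{pmatrix}\bb\\\hb\end{pmatrix}\right\rangle
\]
is minimal. Then $\hA$ has size $n-r$ and, in a suitable basis, \eqref{eq:L} holds and~\eqref{eq:alpha} holds for every $\mat u$ with $\ba^\top\mat u=1$. In particular~\eqref{eq:case1} or~\eqref{eq:case2} holds.
\end{proposition}

\subsubsection{Extraction of the Optimal Automaton}\label{sec:extract}

Let $\langle\ha,\hA,\hb\rangle$ be as in Theorem~\ref{thm:param}. Choose a real invertible matrix $\mat T$ such that
\begin{equation}\label{eq:split}
\mat T^{-1}\hA\mat T=\begin{pmatrix}\hA_+&\mat0\\\mat0&\hA_-\end{pmatrix},\qquad
\mat T^\top\ha=\begin{pmatrix}\ha_+\\\ha_-\end{pmatrix},\qquad
\mat T^{-1}\hb=\begin{pmatrix}\hb_+\\\hb_-\end{pmatrix},
\end{equation}
where the eigenvalues of $\hA_+$ lie in $\overline\DD$ and those of $\hA_-$ lie outside it.

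\begin{theorem}\label{thm:main}
The WFA $\widehat A_k=\langle\ha_+,\hA_+,\hb_+\rangle$ has exactly $k$ states, satisfies $\rho(\hA_+)<1$, and has Hankel matrix $\G$. It is thus an optimal spectral-norm approximation of $A$ with $k$ states, its error is $\sigma_k$, and every optimal approximation computes the same function.
\end{theorem}

\begin{proof}
Let $m$ be the size of $\hA_+$, and let $\mat\Gamma$ consist of the first $m$ rows of $\mat T^{-1}$. The matrix $\mat M=\mat\Gamma\N^\top$ has rank $m$, and~\eqref{eq:L} gives $\mat M=\hb_+\bb^\top+\hA_+\mat M\A^\top$. Since $\rho(\hA_+)\rho(\A)<1$, iteration gives
\[
\mat M=\sum_{i\ge0}\hA_+^i\hb_+(\A^i\bb)^\top .
\]
So the vectors $\hA_+^i\hb_+$ span $\R^m$.

By Theorems~\ref{thm:kron} and~\ref{thm:opt}, there is a polynomial $p$ of degree $k$, with all its zeros in $\DD$, such that $p\psi\in\cR_+$. In~\eqref{eq:link}, the matrix $z\A^\top-\I$ is invertible on $\overline\DD$ and $\N\mat R$ is injective, so $p\mat y$ has no pole in $\overline\DD$. Then $p\,\mat\Gamma\mat y=p(z)(z\I-\hA_+)^{-1}\hb_+$ has no pole at all, and $p(\hA_+)\hb_+=\mat0$ by~\eqref{eq:poly}. Since the vectors $\hA_+^i\hb_+$ span $\R^m$, we get $m\le k$ and $p(\hA_+)=\mat0$. In particular $\rho(\hA_+)<1$.

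Theorem~\ref{thm:param} now gives $\Pm\psi=\ha_+^\top(z\I-\hA_+)^{-1}\hb_+$, so $\widehat A_k$ has Hankel matrix $\G$. Hence $m\ge\rank\G=k$. The remaining claims are Theorem~\ref{thm:opt}.
\end{proof}

Theorem~\ref{thm:opt} and formula~\eqref{eq:psi} do not require~\eqref{eq:L} to be solvable. For every input, the companion automaton of $\Pm\psi$ is an optimal approximation with $k$ states.

\begin{example}\label{ex:sym}
The function $f=(\frac32,1,0,0,\dots)$ has the non-symmetric SVA
\[
\ba=\frac1{\sqrt{10}}\begin{pmatrix}4\\1\end{pmatrix},\quad
\A=\frac25\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\quad
\bb=\frac1{\sqrt{10}}\begin{pmatrix}4\\-1\end{pmatrix},\qquad
\D=\begin{pmatrix}2&0\\0&\frac12\end{pmatrix}.
\]
For $k=1$, equations~\eqref{eq:case1} give $\hA=\frac12$, $\hb=\frac15\sqrt{10}$ and $\ha=\frac34\sqrt{10}$. The optimal function is $j\mapsto\frac32\,2^{-j}$. This agrees with Lemma~\ref{lem:key}, where $\xi=1-2z$, $\lambda=-\frac12$ and $\psi=\frac32(z-\frac12)^{-1}$. Using $\A_{12}$ in place of $\A_{21}^\top$ would give the wrong value $\hA=-\frac56$.
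\end{example}

\subsection{Error Analysis}

The $\ell^2$ bound of~\cite{BLPPR} follows as it does there. If $g$ is the optimal function, then $f-g$ is the first column of $\H-\G$, so $\norm{f-g}_{\ell^2}\le\norm{\H-\G}=\sigma_k$.

\section{Algorithm}

Given an SVA and $k$, the results above justify the following procedure.
\begin{enumerate}
\item Try to solve~\eqref{eq:L}. When $\ba_2\neq\mat0$, this amounts to the matrix inversion in~\eqref{eq:case1}.
\item If there is a solution, compute $\ha$ from~\eqref{eq:alpha}, split the automaton as in~\eqref{eq:split}, and return $\widehat A_k$.
\item Otherwise compute $\psi$ from~\eqref{eq:psi}, and return the companion automaton of $\Pm\psi$.
\end{enumerate}
For $\ba_2\ne\mat0$, the first two steps are the algorithm of~\cite{BLPPR} with the transposes restored. As there, the splitting can be computed from a Schur form and a Sylvester equation~\cite{BS}, and these two steps take $O(n^3)$ operations. In the third step any nonzero $\mat v\in\ker\N^\top$ may be used. Indeed, $\psi$ does not depend on the eigenvector $\xi$ by Proposition~\ref{prop:conv}, and the numerator and denominator in~\eqref{eq:psi} are linear in $\mat v$.

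\section{Related Work}

Theorem~\ref{thm:opt} is the real finite-rank case of the theorem of Adamyan, Arov and Krein~\cite{AAK}, and the symbol $\psi$ is theirs. Accounts of their proof, which uses the theorems of Nehari and Beurling, are in~\cite{Young,Peller,GG}. G\'erard and Pushnitski~\cite{GP} streamline it by means of weighted model spaces. These works treat general Hankel operators, which we do not. The idea of dividing a singular vector by its inner factors comes from this line of work, and our space $X$ is a variant of it. The dimension count in Theorem~\ref{thm:opt} is also standard. We have not seen identity~\eqref{eq:pyth} used to prove the theorem. It replaces the factorization of singular vectors, the multiplicity count and Nehari's theorem together.

The closest elementary treatments are those of Plonka and Pototskaia~\cite{PP} and Fuhrmann~\cite{Fuhrmann}. The former uses linear algebra and Fourier analysis to prove that the $k$-th singular vector has $k$ zeros in the disc, for a simple singular number and distinct nonzero poles. Lemma~\ref{lem:key} needs neither restriction and counts no zeros. Fuhrmann develops the rational case through polynomial equations, and Appendix~\ref{app:conv} borrows his point of view.

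State-space formulas go back to Glover~\cite{Glover}, who later simplified his derivation~\cite{Glover89}. Discrete-time versions are given by Chui and Chen~\cite{CC} and by Gu~\cite{Gu}. This approach, adapted to automata in~\cite{BLPPR,LBPR}, works with an all-pass error system. Our system~\eqref{eq:L} appears in~\cite{BLPPR} as one block of the Gramian equations of that error system. Theorems~\ref{thm:param} and~\ref{thm:main} show that this block is enough. Identity~\eqref{eq:comm} is a matrix counterpart of the rank-one relation between the squares of a Hankel operator and of its shift, which is central in~\cite{GG,GP}.

\section{Conclusion}

Optimal approximate minimization over one letter reduces to two identities. Identity~\eqref{eq:pyth} gives existence and uniqueness, and identity~\eqref{eq:comm} gives the weights. The argument divides by a scalar function $\xi$, so it does not apply as it stands to larger alphabets or to vector-valued automata.

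\begin{thebibliography}{99}
\bibitem{AAK} V.~M. Adamyan, D.~Z. Arov and M.~G. Krein. Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem. \emph{Math. USSR Sbornik} 15:31--73, 1971.
\bibitem{BLPPR} B. Balle, C. Lacroce, P. Panangaden, D. Precup and G. Rabusseau. Optimal spectral-norm approximate minimization of weighted finite automata. arXiv:2102.06860, 2021.
\bibitem{BPP} B. Balle, P. Panangaden and D. Precup. Singular value automata and approximate minimization. arXiv:1711.05994, 2017.
\bibitem{BS} R.~H. Bartels and G.~W. Stewart. Solution of the matrix equation $AX+XB=C$. \emph{Comm. ACM} 15:820--826, 1972.
\bibitem{CC} C.~K. Chui and G. Chen. \emph{Discrete $H^\infty$ Optimization}. Springer, 1997.
\bibitem{Fuhrmann} P.~A. Fuhrmann. A polynomial approach to Hankel norm and balanced approximations. \emph{Linear Algebra Appl.} 146:133--220, 1991.
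\bibitem{GG} P. G\'erard and S. Grellier. The cubic Szeg\H{o} equation and Hankel operators. arXiv:1508.06814, 2015.
\bibitem{GP} P. G\'erard and A. Pushnitski. Weighted model spaces and Schmidt subspaces of Hankel operators. arXiv:1803.04295, 2018.
\bibitem{Glover} K. Glover. All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds. \emph{Int. J. Control} 39:1115--1193, 1984.
\bibitem{Glover89} K. Glover. A tutorial on Hankel-norm approximation. In \emph{From Data to Model}. Springer, 1989.
\bibitem{Gu} G. Gu. All optimal Hankel-norm approximations and their $L^\infty$ error bounds in discrete-time. \emph{Int. J. Control} 78:408--423, 2005.
\bibitem{LBPR} C. Lacroce, B. Balle, P. Panangaden and G. Rabusseau. Optimal approximate minimization of one-letter weighted finite automata. arXiv:2306.00135, 2023.
\bibitem{Peller} V.~V. Peller. \emph{Hankel Operators and Their Applications}. Springer, 2003.
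\bibitem{PP} G. Plonka and V. Pototskaia. Application of the AAK theory for sparse approximation of exponential sums. arXiv:1609.09603, 2016.
\bibitem{Young} N. Young. \emph{An Introduction to Hilbert Space}. Cambridge University Press, 1988.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:conv}}\label{app:conv}

\paragraph{The symbol.}
By Theorem~\ref{thm:opt}, $\H_{\psi'}=\G$. Since $\G\xi=0$, we have $\Pm((\phi-\psi')\xi)=\lambda\widetilde\xi$. This projection has norm $\sigma\norm\xi\ge\norm{(\phi-\psi')\xi}$, so $(\phi-\psi')\xi=\lambda\widetilde\xi$. Hence $\psi'=\psi$. The argument applies to every eigenvector $\xi\in\cE$, so $\psi$ and $e$ do not depend on which one is chosen.

\paragraph{The error.}
Suppose now that $E$ is minimal. Let $m$ be the size of $\hA$, and put
\[
q=\det(z\I-\A),\quad q^*=\det(\I-z\A),\quad \chi=\det(z\I-\hA),\quad \chi^*=\det(\I-z\hA).
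\]
The generating function of $E$ is $e+C$. By minimality, $e=t/(q\chi)$ is in lowest terms, with $\deg t\le n+m$. If $p(\hA)\hb=\mat0$, then $pqe$ is a polynomial by~\eqref{eq:poly}, so $\chi$ divides $p$. Together with the Cayley--Hamilton theorem, this gives
\begin{equation}\label{eq:cyclic}
p(\hA)\hb=\mat0\iff\chi\mid p .
\end{equation}
Put $t^*=z^{n+m}t(1/z)$. The relation $e(z)e(1/z)=\sigma^2$ reads $tt^*=\sigma^2q\chi q^*\chi^*$. So $q\chi$ divides $t^*$, and comparing degrees gives $t^*=cq\chi$ for a constant $c$. Therefore
\[
e=c\,\frac{q^*\chi^*}{q\chi}\quad\text{in lowest terms},\qquad c^2=\sigma^2 .
\]

\paragraph{The space $\cE$.}
By~\eqref{eq:FB} and injectivity, $\B$ maps $\R^n$ bijectively onto $\{p/q^*:\deg p<n\}$. We claim that $p/q^*$ lies in $\cE$ exactly when $\chi\mid p$.

For an eigenvector $\xi=p/q^*\in\cE$, the equation $e\xi=\lambda\widetilde\xi$ becomes $c\chi^*p=\lambda\chi z^{n-1}p(1/z)$. As $\chi$ and $\chi^*$ are coprime, $\chi\mid p$. Such eigenvectors span $\cE$, which proves one direction and shows that $m<n$.

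Conversely, let $x=\chi s/q^*$ with $\deg s<n-m$. Then $\psi x\in\cR_+$ and $ex=c\chi^*s/q\in\cR_-$. Hence $\H x=\widetilde{ex}=c\chi s^*/q^*$, where $s^*=z^{n-m-1}s(1/z)$. Applying this twice gives $\H^2x=\sigma^2x$. The claim follows, and so does $r=n-m$.

\paragraph{The parameters.}
Since $q^*$ and $\chi$ are coprime, $q^*(\hA)$ is invertible. We may therefore evaluate the rational function $\B\mat x$ at $\hA$, and define a linear map $\mat\Theta:\R^n\to\R^m$ by
\[
\mat\Theta\mat x=(\B\mat x)(\hA)\,\hb .
\]
By~\eqref{eq:cyclic} and the claim, $\ker\mat\Theta=\ker\N^\top$. As $m=n-r$, a change of basis in $\langle\ha,\hA,\hb\rangle$ makes $\mat\Theta=\N^\top$. Now evaluate the identity
\[
(\B\mat x)(z)=\bb^\top\mat x+z\,(\B\A^\top\mat x)(z)
\]
at $\hA$ and apply it to $\hb$. The result is~\eqref{eq:L}.

Finally, let $\ha'$ be the right side of~\eqref{eq:alpha}. By Theorem~\ref{thm:param}, $(\ha-\ha')^\top(z\I-\hA)^{-1}\hb$ is constant, hence zero. The vectors $\hA^i\hb$ span $\R^m$ by~\eqref{eq:cyclic}, so $\ha=\ha'$. \qed

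\section{Degenerate Cases}\label{app:ext}

\subsection{Target Sizes Inside a Block of Equal Singular Numbers}

Let $k<k'<k+r$, so that $\sigma_{k'}=\sigma$. We show that $\G$ is also the unique optimum among Hankel matrices of rank at most $k'$. Let $\G'$ be such a matrix, put $\mat K=\H-\G'$, and suppose that $\norm{\mat K}\le\sigma$.

As in the proof of Theorem~\ref{thm:opt}, $\cE'=W\cap\ker\G'$ is a subspace of $\cE$, and it is nonzero because $k'<\dim W$. For $x\in\cE'$, the vector $\mat Kx=\H x$ has norm $\sigma\norm x$. Since $\sigma^2\I-\mat K^2$ is positive semidefinite, $\mat K^2x=\sigma^2x=\H^2x$. Hence $\G'\H x=\H^2x-\mat K^2x=0$.

So $\cE'$ is invariant under $\H$ and contains an eigenvector $\xi'$ of $\H$, which is also an eigenvector of $\mat K$ with the same eigenvalue. Lemma~\ref{lem:key}, applied to $\mat K$ and $\xi'$, shows that $\G'$ is the approximation of $\H$ built from $\xi'$. By Theorem~\ref{thm:opt}, that approximation is $\G$.

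\subsection{An Input with No Minimal Error Automaton}

\begin{example}\label{ex:deg}
Let $f=(\frac32,0,1,0,0,\dots)$ and $k=1$. The nonzero eigenvalues of $\H$ are $2$, $1$ and $-\frac12$, and $\cE$ is spanned by $\xi=z$. Choose $\mat x$ with $\B\mat x=z^2$. Then $\bb^\top\mat x=0$ and $\B\A^\top\mat x=z\in\cE$, so $\N^\top\A^\top\mat x=\mat0$. But $\N^\top\mat x\neq\mat0$, so~\eqref{eq:L} has no solution. By Proposition~\ref{prop:conv}, the minimality hypothesis of~\cite{BLPPR} cannot be met for this input.

Theorem~\ref{thm:opt} still applies. It gives $e=z^{-3}$ and $\psi=\frac32z^{-1}$, so the optimal one-state automaton computes $(\frac32,0,0,\dots)$, with error $\sigma_1=1$.
\end{example}

\end{document}
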